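\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[Modular invariance without rationality]{On generalized parafermionic theories,\\ false theta functions, and\\ modular invariance without rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
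\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\begin{abstract}
A conjecture of Dong and Ren, in the form given by Kac and Wakimoto, predicts that a lisse vertex algebra is rational once its character is a modular function. We show that the conjecture is false, and that it remains false if one assumes the conclusion of Zhu's theorem for all irreducible modules and all vectors up to any fixed weight. For odd $n\ge3$ we glue the generalized parafermions of level $-2+2/n$ to the lattice $A_{n-2}$. This gives a simple, self-dual, $C_2$-cofinite and irrational vertex operator algebra of CFT type. Its false theta string functions add up to a modular function, and all its trace functions of weight at most $n-2$ are congruence modular forms. In weight $n-1$ modularity fails by a multiple of $\eta(\tau)^{2n}$.
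\end{abstract}

\maketitle
\tableofcontents

\section{The introduction}

Kac and Wakimoto \cite{KW88} proposed to single out good representations by the modularity of their characters. For vertex operator algebras, the question is how much modularity is needed to force all modules to be semisimple. In this paper we use the generalized parafermionic theories of negative level to show that no bounded range of conformal weights is enough.

In Section \ref{sub:zhu} we recall Zhu's theorem, and in Section \ref{sub:converse} we discuss earlier work on its converse. In Section \ref{sub:string} we introduce the string functions and the parafermion algebras. In Section \ref{sub:theta} we fix notation for lattices and theta functions.

\subsection{Trace functions and Zhu's theorem}\label{sub:zhu}

Let $V=\bigoplus_m V_m$ be a vertex operator algebra of central charge $c$. It is of \emph{CFT type} if $V_0=\C\vac$ and $V_m=0$ for $m<0$. Let $C_2(V)$ be the span of the vectors $a_{(-2)}b$. The quotient $\overline V:=V/C_2(V)$ is a commutative algebra under $a_{(-1)}b$, and $V$ is \emph{lisse}, or \emph{$C_2$-cofinite}, if $\dim\overline V<\infty$. We call $V$ \emph{strongly finite} if it is simple, self-dual, lisse and of CFT type. It is \emph{rational} if every $\Z_{\ge0}$-gradable module is completely reducible.

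Let $q:=e^{2\pi i\tau}$ and let $o(v)$ be the weight-preserving mode of $v$. The trace functions and the character of a module $M$ are
\begin{equation*}
Z_M(v)=Z_M(v,\tau):=\tr_M o(v)q^{L_0-c/24},\qquad \ch M:=Z_M(\vac).
\end{equation*}
Zhu \cite{Zhu} defined a second vertex operator algebra structure on $V$ by
\begin{equation*}
Y[a,z]:=Y(e^{zL_0}a,e^z-1)=\sum_m a[m]z^{-m-1}.
\end{equation*}
Its grading $V=\bigoplus_w V_{[w]}$ is given by $L[0]=L_0+\frac12L_1-\frac16L_2+\cdots$. Our modular forms are holomorphic on the upper half-plane and may have poles at the cusps. We write $|_w$ for the slash operator.

\begin{definition}\label{def:modular}
A strongly finite $V$ is \emph{modular through weight $K$} if there are a congruence subgroup $\Gamma$ and constants $\rho_{M,M'}(A)$, indexed by $A\in\SL_2(\Z)$ and by pairs of irreducible modules, with the following property. For all $w\le K$, all $v\in V_{[w]}$ and all irreducible $M$, the function $Z_M(v)$ is a modular form of weight $w$ on $\Gamma$, and
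\begin{equation}\label{eq:zhu}
Z_M(v)\big|_wA=\sum_{M'}\rho_{M,M'}(A)\,Z_{M'}(v).
\end{equation}
\end{definition}

\begin{theorem}[{\cite{Zhu,DLN}}]\label{thm:zhu}
A rational strongly finite vertex operator algebra is modular through every weight, with $\rho$ independent of the weight. One can take $\Gamma=\Gamma(m)$ whenever the exponents of $q$ in all irreducible characters lie in $\frac1m\Z$.
\end{theorem}

Without rationality one has Miyamoto's theorem.

\begin{theorem}[{\cite{Mi04}}]\label{thm:miyamoto}
Let $V$ be strongly finite with $c\ne0$, and let $v\in V_{[w]}$. Then $Z_V(v)|_wA$ is a finite linear combination of pseudo-traces of $o(v)q^{L_0-c/24}$ on $\Z_{\ge0}$-gradable modules. In particular, if $L_0$ is semisimple on these modules, it is a finite sum of series in $q^r\C[[q]]$ with $r\in\C$.
\end{theorem}

\subsection{The converse of Zhu's theorem}\label{sub:converse}

Kac and Wakimoto \cite{KW24} call $V$ \emph{modular invariant} if $\ch V$ is a modular function on a congruence subgroup. The simple affine vertex algebras of fractional admissible level are modular invariant, but they are neither lisse nor rational. The following corrected form of a conjecture of Dong and Ren \cite{DR} is stated in \cite{KW24}.

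\begin{conjecture}\label{conj}
A modular invariant lisse vertex algebra is rational.
\end{conjecture}

Kac and Wakimoto point out that it would imply the rationality of a family of minimal $W$-algebras. A related expectation is that a strongly finite algebra is rational exactly when no pseudo-traces are needed for its modular transformations; see \cite[Section 3.1.1]{CG} and the introduction of \cite{McR}. Logarithms in the transformed vacuum character are indeed how irrationality is often detected in practice \cite{CDR}.

The closest positive result is due to Wang and Yang \cite{WY}. They prove that a simple lisse vertex operator algebra is rational if the \emph{complete} trace functions of its irreducible modules are modular invariant, that is, if \eqref{eq:zhu} holds in all weights. They also remark that modular invariance of the irreducible characters alone does not imply rationality. We do not know a strongly finite example of this in the literature. In any case, the characters are only the case $K=0$ of Definition \ref{def:modular}, and we will treat every $K$.

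\subsection{String functions and parafermion algebras}\label{sub:string}

Throughout the paper $n\ge3$ is odd, and
\begin{equation*}
N:=-2+\frac2n,\qquad d:=-\frac N2=\frac{n-1}{n}.
\end{equation*}
Thus $N$ is the negative admissible level with $(p,p')=(n,2)$ in the notation of \cite{BM}. Let $\cL$ be the simple affine vertex algebra of $\fsl_2=\langle e,h,f\rangle$ at level $N$. The \emph{parafermion algebra} $P$ is the commutant of the field $h(z)$ in $\cL$. Let $P_a$ be the $P$-module of vectors in $\cL$ on which $h(0)=2a$ and $h(m)=0$ for $m>0$. As in the work of Ahn, Chung and Tye \cite{ACT}, its character is
\begin{equation}\label{eq:string}
\ch P_a=\eta(\tau)\,C^N_{2a,0}(q),
\end{equation}
where $C^N_{m,\ell}$ is the string function and $\eta$ is Dedekind's function.

Borozenets and Mortenson \cite{BM} expanded the string functions of every negative admissible level in false theta functions. Auger, Creutzig and Ridout \cite{ACR} studied extensions of the negative level parafermion algebras by infinitely many of the $P_a$. The characters of their extensions have a part of weight zero and a part of weight one, and the second part is the sign of a logarithmic theory. We will glue $P$ to a lattice in such a way that the extra part cancels to high order.

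\subsection{Lattices and theta functions}\label{sub:theta}

As in \cite{BM} we write
\begin{equation*}
j(x;q):=\sum_{i\in\Z}(-1)^iq^{\binom i2}x^i,\qquad \cJ_{s,n}:=q^{(n-2s)^2/8n}j(q^s;q^n).
\end{equation*}
Let $\Lambda:=\{\lambda\in\Z^n:\sum_i\lambda_i=0\}$ be the root lattice $A_{n-1}$, let $\h:=\Lambda\otimes\C$, and put
\begin{equation*}
\nu:=(1,0,\dots,0)-\tfrac1n(1,\dots,1),\qquad \vartheta_s:=\sum_{\xi\in\Lambda+s\nu}q^{(\xi,\xi)/2}.
\end{equation*}
Then $(\nu,\lambda)=\lambda_1$, $(\nu,\nu)=d$ and $n\nu\in\Lambda$. Let $\h':=\nu^\perp\subset\h$, and let $\lambda':=\lambda-\lambda_1\nu/d$ be the projection of $\lambda$ to $\h'$. The lattice $\Lambda\cap\h'$ is $A_{n-2}$, and the vectors $\lambda'$ make up its dual lattice. We denote its lattice vertex algebra by $U$. This is the simple affine vertex algebra of $\fsl_{n-1}$ at level one.

\section{Main results}

In Section \ref{sub:main} we state the main theorem, evaluate the character, and locate the first failure of modularity. In Section \ref{sub:refine} we rule out two other ways of repairing Conjecture \ref{conj}.

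\subsection{Irrational algebras that are modular through high weight}\label{sub:main}

\begin{theorem}\label{thm:main}
For every odd $n\ge3$ there is a conformal extension $V(n)$ of $P\otimes U$ with the following properties.
\begin{enumerate}
\item[(i)] It is strongly finite, of central charge $-2n$.
\item[(ii)] It is modular through weight $n-2$, with $\Gamma=\Gamma(12n)$.
\item[(iii)] It is not rational. It has a $\Z_{\ge0}$-gradable module on which $L_0$ is not semisimple.
\end{enumerate}
\end{theorem}

\begin{corollary}
Conjecture \ref{conj} is false. Moreover, there is no $K$ for which modularity through weight $K$ implies that a strongly finite vertex operator algebra is rational.
\end{corollary}

Hence the hypothesis of the theorem of Wang and Yang cannot be cut off at any fixed weight. In weight zero we obtain an identity for the string functions.

\begin{theorem}\label{thm:char}
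We have
\begin{align*}
\ch V(n)&=\frac{1}{\eta(\tau)^{n-3}}\sum_{\lambda\in\Lambda}C^N_{2\lambda_1,0}(q)\,q^{(\lambda',\lambda')/2}\\
&=\frac1{\eta(\tau)^n}\sum_{s=1}^{(n-1)/2}(-1)^{s+1}\Big(1-\frac{2s}n\Big)\cJ_{s,n}\,\vartheta_s .
\end{align*}
\end{theorem}

For example,
\begin{equation*}
\ch V(3)=q^{1/4}(1+3q+9q^2+19q^3+\cdots),\quad \ch V(5)=q^{5/12}(1+15q+60q^2+\cdots).
\end{equation*}
The bound $n-2$ in Theorem \ref{thm:main} is exact.

\begin{theorem}\label{thm:sharp}
Let $\beta=(0,\beta_2,\dots,\beta_n)\in\h'$ and $v=\beta[-1]^{n-1}\vac$. Then
\begin{equation*}
Z_{V(n)}(v,\tau)-\frac{(n-1)!}{n}\,\beta_2\cdots\beta_n\,\eta(\tau)^{2n}
\end{equation*}
is a modular form of weight $n-1$ on $\Gamma(12n)$.
\end{theorem}

Note that $\eta^{2n}$ has weight $n$ rather than $n-1$.

\subsection{Algebras without currents and algebras with equal characters}\label{sub:refine}

One might try to save Conjecture \ref{conj} by keeping the Jacobi variables attached to the weight one space. The next examples have no such variables.

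\begin{theorem}\label{thm:orbifold}
For every odd $n\ge3$ there is a strongly finite, modular invariant and irrational vertex operator algebra $W$ of central charge $-2n$ with $W_1=0$.
\end{theorem}

One might also look for some other property of the character. Among simple lisse algebras of CFT type, no such property is equivalent to rationality.

\begin{corollary}\label{cor:three}
There are three simple vertex operator algebras of CFT type with central charge $-6$ and character $\eta(3\tau)^3/\eta(\tau)^3$. The first is lisse and rational, the second is lisse and irrational, and the third is not lisse.
\end{corollary}

\begin{remark}
The rational algebra in Corollary \ref{cor:three} is not self-dual. We do not realize $V(n)$ as an affine $W$-algebra, so we make no claim about Conjecture \ref{conj} restricted to that class. For $n=3$ the algebra $P$ is the singlet algebra of central charge $-7$ \cite{Ad05}, and $V(3)$ is closely related to the extensions of triplet algebras constructed in \cite{CKL}. We will not use this.
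\end{remark}

\subsection{Overview of the paper}

In Section \ref{sec:props} we collect the facts we need about vertex algebras, weight modules and traces. In Section \ref{sec:theta} we prove the theta function identity behind the cancellation. In Section \ref{sec:construction} we construct $V(n)$, and in Section \ref{sec:lisse} we show that it is lisse. In Section \ref{sec:modules} we describe its irreducible modules. In Section \ref{sec:modular} we complete the proof of Theorem \ref{thm:main} and prove Theorems \ref{thm:char} and \ref{thm:sharp}. In Section \ref{sec:refine} we prove Theorem \ref{thm:orbifold} and Corollary \ref{cor:three}.

\section{Properties of vertex algebras, weight modules, and trace functions}\label{sec:props}

\subsection{Vertex algebras}

If $w$ is a nonzero vector of a simple module, then the vectors $a_{(m)}w$ span the module \cite[Proposition 4.5.6]{LL}. The vertex algebra of a positive definite even lattice is lisse, and each of its weak modules is a direct sum of the irreducible modules attached to cosets in the dual lattice \cite{DLM}. We also need a standard lemma.

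\begin{lemma}\label{lem:strong}
Let $V$ be of CFT type and let $S$ be a graded subspace of $\bigoplus_{m>0}V_m$. Let $\langle S\rangle$ be the span of the vectors $a^1_{(-m_1)}\cdots a^r_{(-m_r)}\vac$ with $a^i\in S$ and $m_i\ge1$. If $a_{(j)}b\in\langle S\rangle$ for all $a,b\in S$ and $j\ge0$, then $\langle S\rangle$ is a vertex subalgebra.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:strong}]
The subalgebra generated by $S$ is spanned by the words $a^1_{(m_1)}\cdots a^r_{(m_r)}\vac$ with $m_i\in\Z$. Filter it by the sum of the weights of the $a^i$. For $j\ge0$ the weight of $a_{(j)}b$ is less than the sum of the weights of $a$ and $b$. By the commutator formula and the hypothesis, the modes in a word therefore commute modulo lower terms of the filtration. Move the nonnegative modes to the right and use induction.
\end{proof}

\subsection{Weight modules}

For a vector $x$ with $(x,x)\ne0$, let $F^x_y$ be the Fock module of the Heisenberg field $x(z)$ on which $x(0)=y$. Its lowest vector is $e^{yx/(x,x)}$. We write $F_\xi$ and $F'_{\xi}$ for the Fock modules of $\h$ and $\h'$ with lowest vector $e^\xi$.

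Let $\Vir_s$, $1\le s\le n-1$, be the irreducible Virasoro module of central charge $1-3(n-2)^2/n$ and lowest weight $((n-2s)^2-(n-2)^2)/8n$. Then $\Vir_1$ is the $(2,n)$ minimal model, which is rational and strongly finite. Its irreducible modules are the $\Vir_s\cong\Vir_{n-s}$, and $\ch\Vir_s=\cJ_{s,n}/\eta$.

Take a vector $\mu$ with $(\mu,\nu)=0$ and $(\mu,\mu)=-d$. The vector $\kappa:=(\nu-\mu)/d$ is isotropic. The half-lattice vertex algebra generated by $\mu$, $\nu$ and $e^{\pm\kappa}$ is
\begin{equation*}
\Pi=\bigoplus_{a\in\Z}F^\nu_a\otimes F^\mu_a .
\end{equation*}
For $y_0\in\C$ we have the $\Vir_1\otimes\Pi$-modules
\begin{equation*}
\cE_s(y_0):=\bigoplus_{y\in y_0+\Z}\Vir_s\otimes F^\nu_{y-d}\otimes F^\mu_y .
\end{equation*}

A \emph{weight module} for $\cL$ is a direct sum of $h(0)$-eigenspaces, each of which is a sum of finite-dimensional generalized $L_0$-eigenspaces with eigenvalues bounded below. For $0\le s\le n-1$, let $\cD_s$ be the admissible highest weight module of spin $-2s/n$, so that $\cD_0=\cL$. Let $\sigma$ be the spectral flow that adds $N$ to the eigenvalues of $h(0)$.

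\begin{theorem}\label{thm:input}
The following hold.
\begin{enumerate}
\item[(i)] There is an embedding $\cL\subset\Vir_1\otimes\Pi$ with $e=e^\kappa$ and $h=2\mu(-1)\vac$. The Sugawara vector is
\begin{equation*}
\omega_{\Vir}+\Big(\frac{\nu(-1)^2-\mu(-1)^2}{2d}-\nu(-2)\Big)\vac .
\end{equation*}
\item[(ii)] For $1\le s\le n-1$, the $\cL$-module $\cE_s(sd)$ has length two, with factors $\cD_s$ and $\sigma^{-1}\cD_{s-1}$. Moreover $\cD_{n-1}\cong\sigma\cD_0$.
\item[(iii)] Every simple weight $\cL$-module is isomorphic to some $\sigma^t\cD_s$ or some $\sigma^t\cE_s(y_0)$, with $t\in\Z$.
\item[(iv)] The Casimir element $ef+h^2/4$ is nilpotent in $\overline{\cL}$.
\end{enumerate}
\end{theorem}

Part (i) is due to Adamovi\'c \cite{Ad19}. In his notation $\cE_s(y_0)$ is $\Vir_s\otimes\Pi_{(-1)}(y_0-d)$. Parts (ii) and (iii) are from \cite{AM,Ad19,KR,ACK}. They are collected in \cite[Section 2]{CMY}, where $(u,v)=(2,n)$ and our $\cD_s$ and $\cE_s(y_0)$ are called $\cD^+_{1,s}$ and $\cE^-_{2y_0,\Delta_{1,s}}$. Part (iv) says that the associated variety of $\cL$ lies in the nilpotent cone \cite{FM,Ar}.

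A weight module decomposes as $X=\bigoplus_yX[y]\otimes F^\mu_y$ for certain $P$-modules $X[y]$. The functors $X\mapsto X[y]$ are exact. Spectral flow does not change the action of $P$, so $(\sigma X)[y]=X[y+d]$. In particular
\begin{equation*}
P_a=\cL[a]\subset\Vir_1\otimes F^\nu_a .
\end{equation*}
For $a\in\Z$ put $K_{s,a}:=\cD_s[a+sd]$. Taking $y=a+sd$ in Theorem \ref{thm:input}(ii) gives the following.

\begin{corollary}\label{cor:factors}
For $1\le s\le n-1$, the $P$-module $\Vir_s\otimes F^\nu_{a+(s-1)d}$ has a two-step filtration with quotients $K_{s-1,a}$ and $K_{s,a}$. Moreover $K_{0,a}=P_a$ and $K_{n-1,a}\cong P_{a+n-1}$.
\end{corollary}

\begin{remark}
Iterating Corollary \ref{cor:factors}, as in \cite{CR,ACR}, gives the false theta expansion at our level:
\begin{equation*}
\eta(\tau)^3C^N_{2a,0}(q)=\sum_{s\ge1}(-1)^{s+1}\cJ_{s,n}\,q^{(a+sd)^2/2d}.
\end{equation*}
\end{remark}

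\subsection{Trace functions}

Let $R:=\Vir_1\otimes V_\Lambda$, where the lattice algebra $V_\Lambda$ is defined with a bimultiplicative sign cocycle $\varepsilon$. We give $R$ the shifted conformal vector
\begin{equation}\label{eq:omega}
\omega:=\omega_{\Vir}+\omega_\Lambda-\nu(-2)\vac .
\end{equation}
The shift adds $(m+1)\nu(m)$ to $L_m$; see \cite{DM06}. The central charge is
\begin{equation*}
1-\frac{3(n-2)^2}{n}+(n-1)-12d=-2n .
\end{equation*}
Put $R^0:=\Vir_1\otimes F_0$ and
\begin{equation*}
R_{s,t}:=\Vir_s\otimes V_{\Lambda+(t-1)\nu}\qquad(1\le s\le n-1,\ t\in\Z/n\Z).
\end{equation*}
The word \emph{unshifted} will refer to the conformal vector $\omega_{\Vir}+\omega_\Lambda$.

\begin{lemma}\label{lem:fock}
Let $v\in R^0_{[w]}$.
\begin{enumerate}
\item[(i)] There is a vector $v^\natural\in R^0$, of weight $w$ for the unshifted $L[0]$, such that for all $s$ and all $\xi\in\h$ the trace function of $v$ on $\Vir_s\otimes F_{\xi-\nu}$ is the unshifted trace function of $v^\natural$ on $\Vir_s\otimes F_\xi$.
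\item[(ii)] This trace function equals
\begin{equation*}
\frac{q^{(\xi,\xi)/2}}{\eta^n}\sum_{i\ge0}p_i(\xi)\,(q\partial_q)^i\cJ_{s,n},
\end{equation*}
where the $p_i$ are polynomials over $\C[[q]]$, independent of $s$, with $2i+\deg p_i\le w$. If $v=\beta[-1]^w\vac$ with $\beta\in\h'$, then only $p_0$ occurs, and its part of degree $w$ is $(\beta,\xi)^w$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:fock}]
Since $\nu(0)=0$ on $R^0$, the shift changes neither $Y[\cdot,z]$ nor $o(\cdot)$ there. For $\beta\in\h$ put $\hat\beta:=\beta(-1)\vac+(\beta,\nu)\vac$. From $L_1\beta(-1)\vac=2(\beta,\nu)\vac$ we get $L[0]\hat\beta=\hat\beta$. Hence $R^0_{[w]}$ is spanned by the vectors
\begin{equation*}
v=x\otimes\hat\beta^1[-m_1]\cdots\hat\beta^r[-m_r]\vac,\qquad x\in(\Vir_1)_{[w_0]},\quad w_0+\textstyle\sum m_i=w,
\end{equation*}
with all $m_i\ge1$. For such a vector, define $v^\natural$ by removing the hats.

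We use Zhu's recursion \cite[Section 4.3]{Zhu}. It is the formal identity
\begin{equation}\label{eq:recursion}
Z(a[-1]b)=\tr o(a)o(b)q^{L_0-c/24}+\sum_{k\ge1}E_{2k}\,Z(a[2k-1]b),
\end{equation}
valid on any ordinary module, where the $E_{2k}\in\C[[q]]$ are suitably normalized Eisenstein series. Apply it on $F_{\xi-\nu}$ with $a=\hat\beta[-m]\vac$. Then $a[-1]=\hat\beta[-m]$, and $a[2k-1]$ is a multiple of a nonnegative mode of $\hat\beta$. The operator $o(a)$ is $(\beta,\xi)$ for $m=1$ and is zero for $m\ge2$. The modes $\hat\beta[m]$ have the same commutators as the $\beta[m]$, and the shifted character of $F_{\xi-\nu}$ is $q^{(\xi,\xi)/2}/\eta^{n-1}$. Thus the recursion and its initial value are those of the unshifted traces on $F_\xi$. This proves (i).

The recursion also shows that the Heisenberg trace is $q^{(\xi,\xi)/2}/\eta^{n-1}$ times a polynomial of degree at most $r$. If all $m_i=1$, its part of degree $r$ is $\prod_i(\beta^i,\xi)$.

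On $\Vir_s$, the recursion expresses $Z(L[-m]b)$, for $m\ge2$, as $\delta_{m,2}\,q\partial_qZ(b)$ plus a $\C[[q]]$-combination of traces of vectors of lower weight. So $Z_{\Vir_s}(x)$ is obtained from $\cJ_{s,n}/\eta$ by a polynomial in $q\partial_q$ over $\C[[q]]$, of order at most $w_0/2$ and independent of $s$. This proves (ii).
\end{proof}

\begin{corollary}\label{cor:standard}
For $v\in R^0_{[w]}$, each $Z_{R_{s,t}}(v)$ is a modular form of weight $w$ on $\Gamma(12n)$. These forms transform among themselves under $\SL_2(\Z)$, with coefficients independent of $v$ and $w$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:standard}]
By Lemma \ref{lem:fock}(i), they are the trace functions of $v^\natural$ on the irreducible modules $\Vir_s\otimes V_{\Lambda+t\nu}$ of the unshifted algebra. That algebra is rational and strongly finite. Modulo $\Z$, the exponents of $q$ are
\begin{equation*}
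\frac{(n-2s)^2}{8n}+\frac{t(n-t)}{2n}-\frac n{24}=\frac n{12}+\frac{s^2-t^2}{2n}+\frac{t-s}2\in\frac1{12n}\Z .
\end{equation*}
Now apply Theorem \ref{thm:zhu}.
\end{proof}

\section{A technical result for theta functions}\label{sec:theta}

For $r\in\C^n$ let $\bar r$ be its orthogonal projection to $\h$.

\begin{lemma}\label{lem:theta}
Let $p$ be a polynomial on $\h$, let $i\ge0$, and put
\begin{equation*}
\Theta_{i,p}:=\sum_{s=1}^{n-1}(-1)^{s+1}\big((q\partial_q)^i\cJ_{s,n}\big)\sum_{\xi\in\Lambda+s\nu}p(\xi)\,q^{(\xi,\xi)/2}.
\end{equation*}
If $2i+\deg p<n$, then $\Theta_{i,p}=0$. If $\deg p=n$, then $\Theta_{0,p}$ is $\eta^{3n}$ times the coefficient of $r_1\cdots r_n$ in $p(\bar r)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
We use the familiar splitting of $n$ free fermions into a total charge and an $\fsl_n$ part. Since $n$ is odd,
\begin{equation*}
(-1)^s\cJ_{s,n}=\sum_{t\equiv s\ (\mathrm{mod}\ n)}(-1)^tq^{(n-2t)^2/8n}.
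\end{equation*}
This series vanishes identically for $s=0$, so we may add the term $s=0$ to $\Theta_{i,p}$.

For $m\in\Z^n$ put $t:=\sum_jm_j$ and $r:=m-\frac12(1,\dots,1)$. The map $m\mapsto(t,\bar r)$ is a bijection onto the pairs $(t,\xi)$ with $t\in\Z$ and $\xi\in\Lambda+t\nu$. Furthermore
\begin{equation*}
\frac{(r,r)}2=\frac{(\bar r,\bar r)}2+\frac{(n-2t)^2}{8n},\qquad \frac{(n-2t)^2}{8n}=\frac{(r_1+\dots+r_n)^2}{2n}.
\end{equation*}
Hence
\begin{equation*}
\Theta_{i,p}=-\sum_{m\in\Z^n}(-1)^{m_1+\dots+m_n}\Big(\frac{(r_1+\dots+r_n)^2}{2n}\Big)^ip(\bar r)\,q^{(r,r)/2}.
\end{equation*}
Expand the polynomial into monomials in $r_1,\dots,r_n$. For each monomial the sum is a product of $n$ single sums, and
\begin{equation*}
\sum_{m\in\Z}(-1)^mq^{(m-\frac12)^2/2}=0,\qquad\sum_{m\in\Z}(-1)^m\big(m-\tfrac12\big)q^{(m-\frac12)^2/2}=-\eta^3 .
\end{equation*}
A monomial that omits a variable therefore contributes nothing. The only other monomial of degree at most $n$ is $r_1\cdots r_n$, and it contributes $-(-\eta^3)^n=\eta^{3n}$.
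\end{proof}

\section{The construction of the algebras $V(n)$}\label{sec:construction}

We exchange the Fock spaces $F^\mu_a$ in $\cL$ for Fock spaces of $\h'$. Exchanges of this kind are well known from Kazama--Suzuki duality and abelian BRST reduction. Using $F_\lambda=F^\nu_{\lambda_1}\otimes F'_{\lambda'}$, we define
\begin{equation}\label{eq:V}
V=V(n):=\bigoplus_{\lambda\in\Lambda}V^\lambda\subset R,\qquad V^\lambda:=P_{\lambda_1}\otimes F'_{\lambda'} .
\end{equation}
We also put $V^{(a)}:=\bigoplus_{\lambda_1=a}V^\lambda$. Thus $V^0=P\otimes F'_0$ and $V^{(0)}=P\otimes U$. The torus $T:=\operatorname{Hom}(\Lambda,\C^*)$ acts on $V$ through the grading.

\begin{proposition}\label{prop:V}
The space $V$ is a vertex subalgebra of $R$ containing $\omega$. It is simple, self-dual and of CFT type, with $V_1=U_1$. It is generated by $V^{(0)}$ and $V^{(\pm1)}$. The conformal weights in $V^\lambda$ are at least
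\begin{equation}\label{eq:weights}
|\lambda_1|+\tfrac12(\lambda,\lambda).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:V}]
Let $\cY$ denote the usual intertwining operators of Fock spaces. On $\Vir_1\otimes F^\nu_a$ we tensor them with the vertex operators of $\Vir_1$. In $\Vir_1\otimes\Pi$ we have
\begin{equation*}
Y(x\otimes w,z)=\cY(x,z)\otimes\cY(w,z)\qquad(x\in\Vir_1\otimes F^\nu_a,\ w\in F^\mu_a).
\end{equation*}
In $R$ the same formula holds with $w\in F'_{\lambda'}$, up to the sign $\varepsilon$.

Multiply two vectors of the simple algebra $\cL$ and project to the lowest vector of $F^\mu_{a+b}$. We find that for $0\ne u\in P_b$,
\begin{equation}\label{eq:span}
\text{the coefficients of }\cY(x,z)u,\ x\in P_a,\text{ span exactly }P_{a+b}.
\end{equation}
So $V$ is a subalgebra. By Theorem \ref{thm:input}(i), $\omega$ is the sum of the conformal vectors of $P$ and $F'_0$.

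A subspace of $V^{\lambda}$ that is stable under the modes of $\h'$ has the form $B\otimes F'_{\lambda'}$. Together with \eqref{eq:span}, this shows that if $B\ne0$, then its products with $V^\xi$ generate all of $V^{\lambda+\xi}$ under those modes. The roots $\alpha$ with $\alpha_1=\pm1$ generate $\Lambda$, so $V^{(0)}$ and $V^{(\pm1)}$ generate $V$.

The $2a$-eigenspace of $h(0)$ in $\cL$ has weights at least $|a|$, and the lowest weight of $F^\mu_a$ is $-a^2/2d$. So the weights of $P_a$ are at least $|a|+a^2/2d$, which gives \eqref{eq:weights}. The weights of $R$ are integers and its weight spaces are finite-dimensional. The algebra $P$ is of CFT type and has no vectors of weight one. Hence $V_0=\C\vac$ and $V_1=U_1$, and in particular $L_1V_1=0$.

The sum $I$ of all proper ideals of $V$ is proper, because it misses $V_0$. It is stable under $T$, so it is $\Lambda$-graded. If $I\cap V^\lambda\ne0$, then taking $\xi=-\lambda$ above gives $V^0\subset I$, a contradiction. Thus $V$ is simple. It is self-dual by Li's criterion \cite{Li}: a simple algebra of CFT type is self-dual if and only if $L_1V_1=0$.
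\end{proof}

\section{The $C_2$-cofiniteness of the algebras $V(n)$}\label{sec:lisse}

Write $e=\psi^+\otimes e^{-\mu/d}$ and $f=\psi^-\otimes e^{\mu/d}$, with $\psi^\pm\in P_{\pm1}$. For each root $\alpha$ with $\alpha_1=\pm1$, put
\begin{equation*}
G^\alpha:=\psi^\pm\otimes e^{\alpha'}\in V^\alpha .
\end{equation*}
This vector has weight two. By \eqref{eq:weights}, the weights of $V^{(\pm2)}$ are at least five. Therefore
\begin{equation}\label{eq:GG}
G^\alpha_{(j)}G^{\tilde\alpha}=0\qquad(\alpha_1=\tilde\alpha_1,\ j\ge-1).
\end{equation}

\begin{lemma}\label{lem:generators}
The algebra $\overline V$ is generated by the images of $P$, $U$ and the $G^\alpha$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:generators}]
Let $S$ be spanned by the $G^\alpha$ and the vectors of positive weight in $V^{(0)}$. The space $\langle S\rangle$ is stable under $L_{-1}$ and under the negative modes of $V^{(0)}$. We claim that it contains $V^{(1)}$. The argument for $V^{(-1)}$ is the same, with $f$ in place of $e$.

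By induction on the Poincar\'e--Birkhoff--Witt (PBW) degree, the $2$-eigenspace of $h(0)$ in $\cL$ is spanned by the vectors $x_{(-1)}L_{-1}^re$ with $x\in P\otimes F^\mu_0$. For $x=y\otimes w$ we have
\begin{equation*}
x_{(-1)}=\sum_{i\in\Z}y_{(-1-i)}\otimes w_{(i-1)}.
\end{equation*}
For $i<0$ the operator $w_{(i-1)}$ raises the weight. So only the terms with $i\ge0$ survive projection to the lowest vector of $F^\mu_1$. It follows that $P_1$ is spanned by the vectors $y_{(-m)}L_{-1}^r\psi^+$ with $y\in P$, $m\ge1$ and $r\ge0$.

Let $\alpha$ be a root with $\alpha_1=1$. We have $\psi^+\otimes F'_{\alpha'}\subset\langle S\rangle$. The identity
\begin{equation*}
(L_{-1}u)\otimes w=L_{-1}(u\otimes w)-u\otimes L_{-1}w
\end{equation*}
then gives $(L_{-1}^r\psi^+)\otimes F'_{\alpha'}\subset\langle S\rangle$ for all $r$. Hence $V^\alpha\subset\langle S\rangle$. The irreducible $U$-module $\bigoplus_{\lambda_1=1}F'_{\lambda'}$ is generated from its lowest vectors $e^{\alpha'}$ by the negative modes of $U_1$. This proves the claim.

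By the claim and \eqref{eq:GG}, Lemma \ref{lem:strong} applies. So $\langle S\rangle$ is a subalgebra, and it equals $V$ by Proposition \ref{prop:V}.
\end{proof}

\begin{proposition}\label{prop:lisse}
The vertex operator algebra $V$ is lisse.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:lisse}]
Let $\widetilde{\cL}$ be the universal affine vertex algebra of $\fsl_2$ at level $N$, and let $\mathcal{B}$ be the kernel of $h(0)$ in it. Put $w_{ij}:=e(-i)f(-j)\vac$. By the PBW theorem, $\overline{\mathcal B}$ is generated by $h$ and the $w_{ij}$. Since $L_{-1}w_{ij}=iw_{i+1,j}+jw_{i,j+1}$, in $\overline{\mathcal B}$ we have
\begin{equation}\label{eq:wij}
w_{ij}\in\C\,w_{i+j-1,1},\qquad w_{12}=-w_{21}.
\end{equation}
Let $\pi:\mathcal B\to P\otimes F^\mu_0\to P$ be the quotient map followed by projection to the vacuum of $F^\mu_0$. It induces the surjective algebra homomorphism
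\begin{equation*}
\overline{\mathcal B}\longrightarrow\overline P\otimes\C[h]\longrightarrow\overline P
\end{equation*}
that sets $h=0$. Thus $\overline P$ is generated by the vectors $u_j:=\pi(w_{j1})$, $j\ge1$.

We first show that $\overline V$ is finitely generated. Applying $\pi$ to $Y(e,z)f$ gives
\begin{equation*}
z^{1/d}\,\cY(\psi^+,z)\psi^-=Nz^{-2}+\sum_{j\ge1}u_jz^{j-1}.
\end{equation*}
Let $\alpha$ be a root with $\alpha_1=1$. Since $(\alpha',\alpha')=2-1/d$, we obtain in $\overline V((z))$
\begin{equation}\label{eq:OPE}
Y(G^\alpha,z)G^{-\alpha}=\pm z^{-4}\Big(N+\sum_{j\ge1}u_jz^{j+1}\Big)\exp(\alpha'z).
\end{equation}
On the left, the constant term is $G^\alpha G^{-\alpha}$ and the coefficients of positive powers of $z$ vanish. So each $u_j$ with $j\ge3$ is a polynomial in $\alpha'$, $G^{\pm\alpha}$ and the earlier $u_i$. By Lemma \ref{lem:generators}, $\overline V$ is generated by $u_1$, $u_2$, the $G^\alpha$ and the image of the finite-dimensional algebra $\overline U$.

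Now let $\chi:\overline V\to\C$ be an algebra homomorphism. The elements of $\overline U$ of positive weight are nilpotent, and so are the $G^\alpha$ by \eqref{eq:GG}. Hence $\chi$ kills them, and \eqref{eq:OPE} gives
\begin{equation}\label{eq:uj}
\chi(u_j)=0\qquad(j\ge3).
\end{equation}
Let $\tilde\chi:=\chi\circ\pi$, an algebra homomorphism from $\overline{\mathcal B}$ to $\C$. Consider
\begin{equation*}
x:=(w_{21})_{(-1)}w_{12}-(w_{11})_{(-1)}w_{22}\in\mathcal B .
\end{equation*}
The two terms have the same PBW symbol. So $x$ has weight six and PBW degree at most three. If we order monomials with the modes of $h$ on the left, then $x$ is a combination of vectors $h(-m)y$ with $m\ge1$ and $y\in\mathcal B$, and of the $w_{ij}$ with $i+j=6$. The first kind is killed by $\tilde\chi$ because $\tilde\chi(h)=0$. The second kind and $w_{22}$ are killed by \eqref{eq:wij} and \eqref{eq:uj}. Hence $0=\tilde\chi(x)=-\chi(u_2)^2$.

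Comparing values on generators, we now see that $\tilde\chi$ is the composite
\begin{equation*}
\overline{\mathcal B}\longrightarrow\widetilde{\cL}/C_2(\widetilde{\cL})=\C[e,h,f]\longrightarrow\C,\qquad(e,h,f)\mapsto(1,0,\chi(u_1)).
\end{equation*}
By Theorem \ref{thm:input}(iv), some power $(ef+h^2/4)^m$ is the image of a vector $y$ in the kernel of $\widetilde{\cL}\to\cL$. Passing to an $h(0)$-eigencomponent, we may take $y\in\mathcal B$. Then $\pi(y)=0$, so $\chi(u_1)^m=\tilde\chi(y)=0$.

Thus the finitely generated algebra $\overline V$ has only one maximal ideal. By the Nullstellensatz it is finite-dimensional.
\end{proof}

\section{The irreducible modules of the algebras $V(n)$}\label{sec:modules}

For $0\le s\le n-1$ we define the $V^0$-modules
\begin{equation*}
Q_s:=\bigoplus_{\lambda\in\Lambda}K_{s,\lambda_1}\otimes F'_{\lambda'} .
\end{equation*}
In particular $Q_0=V$.

\begin{proposition}\label{prop:modules}
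Every irreducible $V$-module $M$ has a $\Lambda$-grading compatible with that of $V$. As a $V^0$-module, $M$ is isomorphic to some $Q_s$ or some $R_{s,t}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:modules}]
We first construct the grading. Since $V$ is lisse, its Zhu algebra is finite-dimensional. The connected group $T$ acts on it algebraically, and so fixes each of its finitely many maximal ideals. Hence $T$ acts on $\operatorname{End}(M_{\rm top})$, where $M_{\rm top}$ is the lowest weight space. A homomorphism from a torus to a projective linear group lifts to the general linear group. So $M_{\rm top}$ is a $\Lambda$-graded module for the Zhu algebra. Zhu's construction of $M$ from $M_{\rm top}$ respects the action of $T$, and we obtain $M=\bigoplus_\lambda M^\lambda$.

For $\beta\in\h'$, the operator that acts as $\beta(0)-(\beta,\lambda')$ on $M^\lambda$ commutes with $V$, so it is a scalar. The $\h'$-weights of a $U$-module lie in the dual lattice $\{\lambda':\lambda\in\Lambda\}$. After shifting the grading we may therefore assume that these scalars vanish. Complete reducibility over $U$ now gives $P$-modules $B_a$ with
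\begin{equation}\label{eq:M}
M^\lambda\cong B_{\lambda_1}\otimes F'_{\lambda'} .
\end{equation}

Next we build an $\cL$-module from the $B_a$. Let $\gamma$ be orthogonal to $\h$ with $(\gamma,\gamma)=-2$, and fix a root $\alpha$ with $\alpha_1=1$. The vector $\alpha+\gamma$ is isotropic and has inner product $1$ with $\nu$. We may therefore identify
\begin{equation*}
\kappa=\alpha+\gamma,\qquad\mu=\nu-d\kappa .
\end{equation*}
Let $H$ be the Heisenberg vertex algebra of the orthogonal complement of $\mu$ and $\nu$ in $\h\oplus\C\gamma$. The algebra $R\otimes V_{\Z\gamma}$ is graded by $\Lambda\oplus\Z\gamma$. Its part with degrees in $\Z\kappa$ is $\Vir_1\otimes\Pi\otimes H$, since the cocycle can be trivialized on $\Z\kappa$. By \eqref{eq:V}, the corresponding part of $V\otimes V_{\Z\gamma}$ is $\cL\otimes H$. By \eqref{eq:M}, the corresponding part of $M\otimes V_{\Z\gamma}$ is $X\otimes H$, where
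\begin{equation*}
X=\bigoplus_{a\in\Z}B_a\otimes F^\mu_a .
\end{equation*}
So $X$ is a nonzero weight $\cL$-module.

The module $M\otimes V_{\Z\gamma}$ is simple over $V\otimes V_{\Z\gamma}$. For any nonzero homogeneous $w\in X\otimes H$, it is spanned by the vectors $x_{(m)}w$. Comparing degrees shows that $w$ generates $X\otimes H$ over $\cL\otimes H$. Submodules of $X\otimes H$ are graded, because $\mu(0)$ measures the degree. Hence $X$ is simple, and Theorem \ref{thm:input}(iii) applies.

If $X\cong\sigma^t\cE_s(y_0)$, then $B_a\cong\Vir_s\otimes F^\nu_{a+(t-1)d}$, and \eqref{eq:M} gives $M\cong R_{s,t}$.

If $X\cong\sigma^t\cD_s$, then $B_a\cong\cD_s[a+td]$. The eigenvalues of $\mu(0)$ on $\cD_s$ lie in $sd+\Z$, so $t=s+mn$ for an integer $m$. Thus $B_a\cong K_{s,a+m(n-1)}$. The substitution $\lambda\mapsto\lambda-mn\nu$ lowers $\lambda_1$ by $m(n-1)$ and leaves $\lambda'$ unchanged. Hence $M\cong Q_s$.
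\end{proof}

\section{The modular transformations of the trace functions}\label{sec:modular}

On a $\Lambda$-graded module, the trace function of $v$ depends only on the component of $v$ in $V^0$. The projection to $V^0$ commutes with $L[0]$. By Proposition \ref{prop:modules}, we may therefore assume from now on that $v\in V^0\cap V_{[w]}$.

Let $T_s(\lambda)$ be the trace function of $v$ on $K_{s,\lambda_1}\otimes F'_{\lambda'}$. Let $S_s(\lambda)$ be its trace function on $\Vir_s\otimes F_{\lambda+(s-1)\nu}$. Corollary \ref{cor:factors} gives
\begin{equation}\label{eq:ST}
S_s(\lambda)=T_{s-1}(\lambda)+T_s(\lambda),\qquad T_{n-1}(\lambda)=T_0(\lambda+n\nu).
\end{equation}
Since $n$ is odd, it follows that
\begin{equation}\label{eq:telescope}
T_0(\lambda)-T_0(\lambda+n\nu)=\sum_{s=1}^{n-1}(-1)^{s+1}S_s(\lambda).
\end{equation}
In every sum over $\lambda$ below, only finitely many terms contribute to a given power of $q$.

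\begin{proposition}\label{prop:trace}
We have
\begin{equation}\label{eq:trace}
Z_V(v)=\sum_{s=1}^{n-1}(-1)^s\frac sn\,Z_{R_{s,s}}(v)+\frac{\mathcal A(v)}{n-1},
\end{equation}
where
\begin{equation*}
\mathcal A(v):=\sum_{s=1}^{n-1}(-1)^{s+1}\sum_{\lambda\in\Lambda}(\lambda+s\nu,\nu)\,S_s(\lambda).
\end{equation*}
If $w\le n-2$, then $\mathcal A(v)=0$. If $v=\beta[-1]^{n-1}\vac$ with $\beta\in\h'$, then
\begin{equation*}
\mathcal A(v)=d\,(n-1)!\,\beta_2\cdots\beta_n\,\eta^{2n}.
\end{equation*}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
Multiply \eqref{eq:telescope} by $\lambda_1$ and sum over $\lambda$. The first coordinate of $n\nu$ is $n-1$, so the left side becomes $(n-1)Z_V(v)$. On the right, substitute $\lambda_1=(\lambda+s\nu,\nu)-sd$. This gives \eqref{eq:trace}.

Lemma \ref{lem:fock}(ii) with $\xi=\lambda+s\nu$ shows that
\begin{equation*}
\mathcal A(v)=\eta^{-n}\sum_i\Theta_{i,\tilde p_i},\qquad\tilde p_i(\xi):=(\nu,\xi)\,p_i(\xi),
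\end{equation*}
where $\Theta_{i,p}$ is extended $\C[[q]]$-linearly in $p$. Here $2i+\deg\tilde p_i\le w+1$. For $w\le n-2$, every term vanishes by Lemma \ref{lem:theta}.

For $v=\beta[-1]^{n-1}\vac$, only the top part $(\nu,\xi)(\beta,\xi)^{n-1}$ of $\tilde p_0$ contributes. We have $\beta_1=0$ and $\nu_1=d$. So the coefficient of $r_1\cdots r_n$ in $(\nu,r)(\beta,r)^{n-1}$ is $d\,(n-1)!\,\beta_2\cdots\beta_n$, and Lemma \ref{lem:theta} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The first equality follows from \eqref{eq:string} and \eqref{eq:V}. For the second, take $v=\vac$ in Proposition \ref{prop:trace}. We have $\ch R_{s,s}=\cJ_{s,n}\vartheta_s/\eta^n$, which is unchanged by $s\mapsto n-s$. Now combine the terms $s$ and $n-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Combine Proposition \ref{prop:trace} with Corollary \ref{cor:standard}, and note that $d/(n-1)=1/n$.
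\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is Propositions \ref{prop:V} and \ref{prop:lisse}.

For (ii), let $w\le n-2$. By Proposition \ref{prop:trace}, $Z_{Q_0}(v)$ is a combination of the $Z_{R_{s,t}}(v)$ with coefficients independent of $v$ and $w$. Summing \eqref{eq:ST} over $\lambda$ gives
\begin{equation*}
Z_{Q_s}(v)=Z_{R_{s,s}}(v)-Z_{Q_{s-1}}(v),
\end{equation*}
so the same holds for every $Q_s$. By Proposition \ref{prop:modules} it holds for every irreducible $M$. Corollary \ref{cor:standard} now shows that $Z_M(v)$ is a modular form of weight $w$ on $\Gamma(12n)$. It also shows that $Z_M(v)|_wA$ is again such a combination.

Each $R_{s,t}$ is a $V$-module with finite-dimensional weight spaces. It has finite length, because $V$ has only finitely many irreducible modules. So $Z_{R_{s,t}}$ is a sum of trace functions of irreducible $V$-modules. This proves \eqref{eq:zhu}.

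For (iii), take $\beta=(0,1,-1,\dots,1,-1)$ in Theorem \ref{thm:sharp}. Since $\eta(-1/\tau)^{2n}=(-i\tau)^n\eta(\tau)^{2n}$, we obtain
\begin{equation*}
\tau^{-(n-1)}Z_V(v,-1/\tau)=g(\tau)+C\,\tau\,\eta(\tau)^{2n},
\end{equation*}
where $g$ is a modular form on $\Gamma(12n)$ and $C\ne0$. Translation by $1$ does not act semisimply on the span of the translates of this function. So the function is not a finite sum of series in $q^r\C[[q]]$. By Theorem \ref{thm:zhu}, $V$ is not rational. By Theorem \ref{thm:miyamoto}, it has a $\Z_{\ge0}$-gradable module on which $L_0$ is not semisimple.
\end{proof}

\section{The dihedral orbifolds and the case $n=3$}\label{sec:refine}

At our level the Kac--Wakimoto character formula \cite{KW88} reads
\begin{equation}\label{eq:product}
\tr_{\cL}z^{h(0)/2}q^{L_0}=\frac{j(z;q^n)}{j(z;q)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:orbifold}]
Let $\iota$ be the involution of $\cL$ that exchanges $e$ and $f$ and negates $h$. Let $w\mapsto w^-$ be the map on Fock spaces induced by $-1$. It respects the operators $\cY$. There are maps $\iota:P_a\to P_{-a}$ with $\iota(u\otimes w)=\iota u\otimes w^-$, and these then respect $\cY$ as well. Since $\varepsilon(-\lambda,-\xi)=\varepsilon(\lambda,\xi)$, the same formula defines an involution $\iota$ of $V$. It fixes $\omega$, and conjugation by it inverts $T$.

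Choose a prime $\ell>n$ and define $g\in T$ by
\begin{equation*}
g(\lambda):=\exp\Big(\frac{2\pi i}{\ell}\sum_{k=1}^nk\lambda_k\Big).
\end{equation*}
Let $W$ be the subalgebra of $V$ fixed by the dihedral group $\langle g,\iota\rangle$. The fixed space of $g$ in $V_1=\fsl_{n-1}$ is $\h'$, on which $\iota=-1$. So $W_1=0$.

The fixed points of a finite cyclic group in a strongly finite algebra form a simple \cite{DM97} and lisse \cite{Mi15} algebra of CFT type, which is self-dual by Li's criterion. Applying this twice shows that $W$ is strongly finite. The module in Theorem \ref{thm:main}(iii) restricts to a $W$-module on which $L_0$ is not semisimple. So $W$ is irrational.

The character of $W$ is the average of the traces $\tr_Vx\,q^{L_0-c/24}$ over $x\in\langle g,\iota\rangle$. We show that each trace is a modular function on a congruence subgroup. For $x=1$ this is Theorem \ref{thm:main}(ii).

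Let $x\ne1$ be a power of $g$. For $\lambda=n\nu$ we have $\sum_kk\lambda_k=-n(n-1)/2$, which is prime to $\ell$. So $x(n\nu)\ne1$. Multiplying \eqref{eq:telescope} for $v=\vac$ by $x(\lambda)$ and summing gives
\begin{equation*}
\big(1-x(n\nu)^{-1}\big)\tr_Vx\,q^{L_0-c/24}=\frac1{\eta^n}\sum_{s=1}^{n-1}(-1)^{s+1}\cJ_{s,n}\sum_{\lambda\in\Lambda}x(\lambda)\,q^{(\lambda+s\nu,\lambda+s\nu)/2}.
\end{equation*}
The inner sums are combinations of theta series of cosets of the lattice $\ker g$, of weight $(n-1)/2$. So the right side is a congruence modular function.

Finally, $x=\iota g^k$ maps $V^\lambda$ to $V^{-\lambda}$, so its trace is that of $\iota$ on $P\otimes F'_0$. In the same way, the trace of $\iota$ on $\cL$ is its trace on $P\otimes F^\mu_0$. Each Heisenberg field contributes a factor $\prod_{m\ge1}(1+q^m)^{-1}$. On $\cL$, the involution $\iota$ is conjugate to $(-1)^{h(0)/2}$. Hence \eqref{eq:product} gives
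\begin{equation*}
\tr_Vx\,q^{L_0-c/24}=q^{n/12}\,\frac{j(-1;q^n)}{j(-1;q)}\prod_{m\ge1}(1+q^m)^{3-n}=\frac{\eta(2n\tau)^2\,\eta(\tau)^{n-2}}{\eta(n\tau)\,\eta(2\tau)^{n-1}}.
\end{equation*}
This is an eta quotient of weight zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:three}]
Let $n=3$. Then $\Vir_1=\C$, $\cJ_{1,3}=\eta$ and $\vartheta_1=3\eta(3\tau)^3/\eta(\tau)$ \cite{BBG}. Theorem \ref{thm:char} gives
\begin{equation*}
\ch V(3)=\frac{\vartheta_1}{3\eta(\tau)^2}=\frac{\eta(3\tau)^3}{\eta(\tau)^3}.
\end{equation*}
We take $V(3)$ as the second algebra.

The third algebra is $\cL$, of level $-4/3$ and central charge $-6$. Letting $z\to1$ in \eqref{eq:product} gives the same character. It is not lisse, since it has infinitely many simple $\Z_{\ge0}$-gradable modules \cite{AM}.

For the first algebra, let $\Lambda_0:=3\Lambda^*$. This sublattice has index three in $\Lambda$ and contains no roots. Take $V_{\Lambda_0}$ with the conformal vector \eqref{eq:omega}. As a lattice vertex algebra it is simple and lisse, and all its weak modules are completely reducible. The cyclic permutation of coordinates permutes the three cosets of $\Lambda_0$ in $\Lambda+\nu$. It does so transitively, because it moves $\nu$ by a root. Therefore
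\begin{equation*}
\ch V_{\Lambda_0}=\frac1{\eta^2}\sum_{\xi\in\Lambda_0+\nu}q^{(\xi,\xi)/2}=\frac{\vartheta_1}{3\eta^2}.
\end{equation*}
The character shows that this algebra is of CFT type.
\end{proof}

\end{document}
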